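\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,fullpage,tikz}
\usepackage[hidelinks]{hyperref}
\tikzset{anchorbase/.style={baseline={([yshift=-0.5ex]current bounding box.center)}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{[0,1]}
\newcommand{\glN}{\mathfrak{gl}_N}
\newcommand{\CC}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tangleT}{\draw[thick] (0,-1.2) -- (0,1.2);
  \draw[fill=white] (-.5,-.5) rectangle (.5,.5); \node at (0,0) {$T$};}
\newcommand{\overstrand}[1]{\draw[white,line width=5pt] (-.4,#1) -- (.4,#1);}

\title[A short proof of the sweep-around property]{A short proof of the sweep-around property for Khovanov--Rozansky link homology}
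\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Morrison, Walker, and Wedrich that
Khovanov--Rozansky $\glN$ link homology satisfies the sweep-around move, for all
$N$ and over the integers.

No formula for a Reidemeister II or III chain map is used. We split the
sweep-around map over the cube of resolutions, and then test each summand in the
complex of an unlink.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kho00} and its $\glN$ generalizations by
Khovanov--Rozansky \cite{KR} are built from planar diagrams, which makes them
invariants of links in $\R^3$. Their functoriality under cobordisms in
$\R^3\times\I$ was established by Ehrig--Tubbenhauer--Wedrich \cite{ETW},
building on Bar-Natan \cite{BN} and Blanchet \cite{Bla}.
Morrison--Walker--Wedrich \cite{MWW} extended functoriality to $S^3\times\I$, and
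from this they obtained the 4-manifold invariants now called skein lasagna
modules. The passage from $\R^3$ to $S^3$ rests on one infinite family of
non-local movie moves, and our aim is to verify these moves with as little
computation as possible.

Let $T$ be an oriented 1-1-tangle in a ball, with its endpoints at the poles, and
close it to a link $L$ by an arc outside the ball. The \emph{sweep-around
cobordism} is the trace of the isotopy that fixes $T$ and turns the closing arc
once around the polar axis. In diagrams, the arc first passes in front of $T$,
\begin{equation}\label{eq:movie}
\begin{tikzpicture}[anchorbase,scale=.65]
\tangleT
\draw[thick] (0,1.2) to[out=90,in=90] (1,1.2) -- (1,-1.2) to[out=270,in=270] (0,-1.2);
\end{tikzpicture}
\quad\to\quad
\begin{tikzpicture}[anchorbase,scale=.65]
\tangleT \overstrand{.85}
\draw[thick] (0,1.2) to[out=90,in=90] (-1,1.2) to[out=270,in=180] (-.6,.85) -- (.6,.85)
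 to[out=0,in=90] (1,.5) -- (1,-1.2) to[out=270,in=270] (0,-1.2);
\end{tikzpicture}
\quad\to\cdots\to\quad
\begin{tikzpicture}[anchorbase,scale=.65]
\tangleT \overstrand{-.85}
\draw[thick] (0,1.2) to[out=90,in=90] (-1,1.2) -- (-1,-.5) to[out=270,in=180] (-.6,-.85)
 -- (.6,-.85) to[out=0,in=90] (1,-1.2) to[out=270,in=270] (0,-1.2);
\end{tikzpicture}
\quad\to\quad
\begin{tikzpicture}[anchorbase,scale=.65]
\tangleT
\draw[thick] (0,1.2) to[out=90,in=90] (-1,1.2) -- (-1,-1.2) to[out=270,in=270] (0,-1.2);
\end{tikzpicture}
\end{equation}
and then returns by the reverse movie, with the horizontal strand now behind $T$.
We write $\sw_T$ for the induced endomorphism of the Khovanov--Rozansky complex
of $L$.

\begin{thm}[{Morrison--Walker--Wedrich \cite[Theorem 1.1]{MWW}}]\label{thm:main}
For every $N$ and every 1-1-tangle $T$, the map $\sw_T$ is homotopic to the
identity. This holds for the integral $\mathrm{GL}(N)$-equivariant theory, and
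hence for the ordinary theory over $\Z$ and for all deformations.
\end{thm}

\subsection*{The argument}
There are three steps. First, the theorem for trivial tangles follows quickly
from functoriality in $\R^3$. Second, a formal argument with mapping cones shows
that $\sw_T$ can be represented by a direct sum of endomorphisms, one for each
web in the cube of resolutions, and that these endomorphisms \emph{do not depend
on the signs of the crossings of $T$}. Third, we show by induction that each of
them is the identity. Every web is a resolution of a descending diagram, that is,
of a trivial tangle. Over the fraction field of the equivariant ground ring, the
part of its state space not covered by the induction survives to the homology of
that diagram, and there the first step applies.

The one substantial result we quote is functoriality in $\R^3$, which is needed
even to state the theorem. Nothing proved in \cite{MWW} is used.

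\subsection*{Relations to other work}
The proof in \cite{MWW} brings $T$ into the form of a partial braid closure and
compares the front and back passes. It uses explicit chain maps for all three
Reidemeister moves, including four families of Reidemeister III maps in Soergel
calculus (cf.\ \cite{EK}), which are specialized and matched entry by entry, and
it ends with a count of signs. To our knowledge this has been the only proof for
general $N$; see \cite{Wed} for a survey and Lipshitz--Sarkar \cite{LS} for a
concise account when $N=2$. We keep its central idea, the filtration by the
homological degree coming from the crossings of $T$, but need none of these
calculations.

Closest to our approach are Chen--Yang \cite{CY}, who recover the case $N=2$ over
$\mathbb{F}_2$, and Ren--Yang \cite{RY}, who treat a sweep-around move for
Khovanov homology in $\mathbb{RP}^3$. They use such a filtration to split a
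cobordism map over the cube of resolutions, and \S\ref{sec:split} follows them.
In their setting each resolution is itself an unlink diagram, which is what
finishes the proof. For general $N$ the resolutions are webs with thick edges, on
which functoriality for links says nothing directly. Our contribution is the
treatment of these webs in \S\ref{sec:proof}, together with the computation-free
proof of Proposition~\ref{prop:R3} that makes it possible.

Several other ingredients are borrowed. The rigidity of invertible complexes and
the description of Reidemeister III maps by cones go back to Khovanov
\cite{Kho06} and Bar-Natan \cite{BN}. The map $\varphi$ of
Proposition~\ref{prop:R3} plays the role of the slide maps constructed explicitly
for Soergel bimodules in \cite{LMRSW,SW}. The rotation argument in
Lemma~\ref{lem:trivial} also appears in \cite{CY}. Induction through descending
diagrams is classical in skein theory \cite{LM}. Finally, testing cobordism maps
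in a deformation of the kind introduced by Lee and Gornik \cite{Lee,Gor} is the
strategy of \cite{Bla,ETW}.

\section{Technology}\label{sec:tech}

Here we fix conventions and list the standard facts that we need. We assume
$N\geq2$; for $N=1$ see Remark~\ref{rem:one}.

\subsection{Webs and foams}
Let $R=\Z[\alpha_1,\dots,\alpha_N]^{S_N}$, with $\deg\alpha_i=2$, and let $K$ be
its field of fractions. We use equivariant $\glN$ webs and foams over $R$, as
defined through the Robert--Wagner evaluation of closed foams \cite{RW,ETW}. The
\emph{state space} $V(W)$ of a closed web $W$ is the $R$-span of the foams
$\emptyset\to W$, modulo those combinations that evaluate to zero against all
foams $W\to\emptyset$. It is free of finite rank, and its graded rank is given by
the MOY calculus \cite{RW}. For a circle labeled 1 it is
$A=R[x]/\prod_i(x-\alpha_i)$, where $x$ is the dot. We identify closed webs with
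their state spaces.

Write $\one$ for two parallel upward strands labeled 1, and $B$ for the web in
which they merge into a \emph{thick edge} labeled 2 and split again. The zip foam
$z\colon\one\to B$ and the unzip foam $u\colon B\to\one$ have degree 1. Let
$\delta$ be the difference of the dots on the two incoming edges of $\one$ or of
$B$.

\begin{enumerate}
\item[(F1)] With the appropriate choice of sign for $\delta$, we have $uz=\delta$.
\item[(F2)] Place a third parallel strand beside $\one$ and $B$. Then
$\mathrm{End}(\one)=A^{\otimes3}$, so this ring is $\Z$ in degree 0, and $\delta$
has infinite additive order in it. The groups of foams $\one\to B$ and $B\to\one$
vanish in degrees below 1, and in degree 1 they are $\Z z$ and $\Z u$.
\item[(F3)] If a closed web $W$ contains a copy of $B$, then the corresponding
operator $\delta$ is invertible on $V(W)\otimes_RK$.
\end{enumerate}

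Fact (F1) is the disk removal relation; see \cite{MSV,ETW}. For (F2), close up the
three strands. The foam spaces $\one\to B$ and $B\to\one$ become the state space
of a circle and a theta web, whose shifted graded rank is
$q^{3(N-1)}[N]^2[N-1]=q+(\text{higher terms})$. The elements $z$ and $u$ are
generators because $uz=\delta$ is not divisible by any integer greater than 1.

Fact (F3) can be read off from the evaluation formula. That formula is a sum over
colorings, in which a dot on a facet of color $i$ contributes $\alpha_i$, and two
1-labeled facets meeting along a seam have different colors. Therefore
$\prod_{i\neq j}(\delta-\alpha_i+\alpha_j)$ annihilates $V(W)$. This is a
polynomial in $\delta$ with coefficients in $R$ and non-zero constant term.

\subsection{Khovanov--Rozansky homology}
We normalize as in \cite{MWW} and suppress shifts of the $q$-grading. The
complexes of the positive and negative upward crossings are
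\[
C_+=\bigl(B\xrightarrow{\;u\;}\underline{\one}\bigr),\qquad
C_-=\bigl(\underline{\one}\xrightarrow{\;z\;}B\bigr),
\]
with the underlined term in homological degree zero. We write
$\iota\colon\one\to C_+$ for the inclusion and $\pi\colon C_-\to\one$ for the
projection. The complex $\CC{D}$ of a tangle diagram $D$ is the planar tensor
product of the complexes of its crossings, with Koszul signs determined by an
ordering of the crossings.

\begin{thm}[\cite{ETW}]\label{thm:ETW}
There are chain maps for Reidemeister and Morse moves, compatible with planar
gluing, such that the map assigned to a movie of oriented link or tangle diagrams
depends up to homotopy only on the isotopy class rel boundary of the cobordism it
presents. Here cobordisms and isotopies lie in $\R^3\times\I$ for links, and in
$B^3\times\I$ for tangles.
\end{thm}

The theorem is proved in \cite{ETW} for the equivariant theory, in notation over
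$\mathbb{C}$ and with the adjustments for $\Z$ explained there. The chain maps
preserve the homological degree and are homogeneous for the $q$-grading. No
condition is placed on framings. The ordinary and deformed theories, with their
cobordism maps, arise by base change from $R$, so it suffices to prove
Theorem~\ref{thm:main} over $R$. We use three more standard facts about this
construction; see \cite{ETW}, and \cite{RoW} for (F4).

\begin{enumerate}
\item[(F4)] Up to homotopy, a dot may be moved along a strand through a crossing.
\item[(F5)] Up to sign, the Reidemeister I map creating a positive curl is the cup
foam into the oriented resolution of the curl, and the map removing a negative
curl is the cap foam out of its oriented resolution.
\item[(F6)] Gluing on the complex of a braid is an equivalence of homotopy
categories. (By Reidemeister II invariance, the inverse braid provides an
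inverse.)
\end{enumerate}

\section{The sweep-around move}\label{sec:sweep}

We now prove Theorem~\ref{thm:main}, beginning with the case to which everything
will be reduced.

\subsection{Trivial tangles}
Call a 1-1-tangle \emph{trivial} if it is isotopic rel boundary, ignoring
framings, to the straight arc together with a split unlink.

\begin{lem}\label{lem:trivial}
If $T$ is trivial, then $\sw_T$ induces the identity on homology.
\end{lem}

\begin{proof}
A cobordism from $T$ to $T'$ inside the ball is supported away from the moving
arc. By Theorem~\ref{thm:ETW}, its map intertwines $\sw_T$ and $\sw_{T'}$ up to
homotopy. So we may take $T$ to be the straight arc together with some unnested
crossingless circles. The homology of $L$ is then a tensor power of $A$. It is
spanned by the classes obtained from the homology of the closed-up arc by births
of circles and multiplication by dots. The sweep-around map commutes with births,
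as just observed. It also commutes with dots, because by (F4) a dot can be moved
out of the way before each step of the movie. This leaves the case of the
straight arc alone.

In that case the sweep-around is a rigid rotation of the unknot $L$ about the
polar axis. Choose an isotopy from $L$ to a round circle that is invariant under
these rotations. Rotating each intermediate knot gives a free homotopy from our
loop of oriented knots to a constant loop. By Theorem~\ref{thm:ETW}, the map
$\sw_T$ is conjugate to the identity up to homotopy, and so it is homotopic to
the identity.
\end{proof}

\subsection{The game plan}
Now let $T$ be arbitrary. An isotopy of $T$ conjugates $\sw_T$, so we may draw $T$
with all crossings pointing upward and at distinct heights, which also differ from
the heights of the cups and caps. Small disks around these crossings will be
called \emph{sites}. In the frames $D_0=L,D_1,\dots,D_k=L$ of the sweep-around
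movie, the crossings in the sites are \emph{internal} and the others are
\emph{external}. We order the external crossings first, and the internal ones
after them in a fixed order. Each step of the movie is of one of two kinds:
\begin{enumerate}
\item[(a)] a planar isotopy, a reordering of external crossings, or a
Reidemeister I or II move away from the sites;
\item[(b)] a passage of the horizontal strand in front of or behind one site.
\end{enumerate}
We fix local chain maps for the steps of kind (a), and it will not matter what
they are. We will prove the following chain-level form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:strict}
The Reidemeister III maps for the steps of kind \textup{(b)} can be chosen within
their homotopy classes so that the composite chain map $\CC{L}\to\CC{L}$ is equal
to the identity.
\end{thm}

The proof treats $T$ together with all its crossing changes and smoothings. A
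\emph{filling} is a function $\eps$ from the set of sites to $\{+,-,0\}$, and its
\emph{support} is the set of sites where it is non-zero. It determines a tangle
$T(\eps)$ and frames $D_i(\eps)$, by inserting a positive crossing, a negative
crossing, or $\one$ in each site. These frames form the sweep-around movie of
$T(\eps)$. At a site filled with $\one$, a step of kind (b) is a planar isotopy.

For a set $S$ of sites, let $D_i(S)$ be the frame with $B$ in the sites of $S$ and
$\one$ in all the others, and put $W_S=D_0(S)=D_k(S)$. Up to shifts,
\begin{equation}\label{eq:cube}
\CC{D_i(\eps)}=\bigoplus_{S\subset\operatorname{supp}\eps}\CC{D_i(S)}.
\end{equation}
The differential consists of the differentials of the summands, together with
maps $\pm u_v$ from the summand $S$ to the summand $S\setminus\{v\}$ when
$\eps(v)=+$, and maps $\pm z_v$ in the opposite direction when $\eps(v)=-$. Here
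$u_v$ and $z_v$ are the unzip and zip at the site $v\in S$. The \emph{internal
degree} of the summand $S$ is $-\sum_{v\in S}\eps(v)$, the homological degree
contributed by the sites.

\subsection{Reidemeister III moves}\label{sec:R3}
Fix a step of kind (b). For a web or complex $X$ inserted in the site, let $F(X)$
and $G(X)$ be the local complexes before and after the step. On the front pass,
for example,
\[
F(X)=\;
\begin{tikzpicture}[anchorbase,scale=.65]
\draw[thick,->] (-.3,-1.2) -- (-.3,1.4); \draw[thick,->] (.3,-1.2) -- (.3,1.4);
\draw[fill=white] (-.6,-.4) rectangle (.6,.4); \node at (0,0) {$X$};
\draw[white,line width=5pt] (-1,.8) -- (1,.8); \draw[thick] (-1.1,.8) -- (1.1,.8);
\end{tikzpicture}\;,
\qquad\qquad
G(X)=\;
\begin{tikzpicture}[anchorbase,scale=.65]
\draw[thick,->] (-.3,-1.2) -- (-.3,1.4); \draw[thick,->] (.3,-1.2) -- (.3,1.4);
\draw[fill=white] (-.6,-.4) rectangle (.6,.4); \node at (0,0) {$X$};
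\draw[white,line width=5pt] (-1,-.8) -- (1,-.8); \draw[thick] (-1.1,-.8) -- (1.1,-.8);
\end{tikzpicture}\;.
\]
Put $Q=F(\one)=G(\one)$. After tilting the horizontal strand, $Q$ is the complex of
a 3-strand braid. Each of $F$ and $G$ places a third strand beside $X$ and then
glues on $Q$, at the top or at the bottom. By (F6), both therefore induce
bijections on homotopy classes of maps, once the third strand is included as in
(F2). Let $r_\pm\colon F(C_\pm)\to G(C_\pm)$ be the Reidemeister III maps of
Theorem~\ref{thm:ETW}.

\begin{prop}\label{prop:R3}
There is a single chain map $\varphi\colon F(B)\to G(B)$ such that $r_+$ and $r_-$
are homotopic to chain maps of the form
\begin{align*}
t_+&=\begin{pmatrix}\varphi&0\\ *&\id_Q\end{pmatrix}\colon F(B)\oplus Q\to G(B)\oplus Q,\\
t_-&=\begin{pmatrix}\id_Q&0\\ *&\varphi\end{pmatrix}\colon Q\oplus F(B)\to Q\oplus G(B).
\end{align*}
\end{prop}

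\begin{proof}
We first note that $\iota$ is, up to sign, a cobordism map. Create a positive curl
on the right side of the left strand of $\one$, and join its loop to the right
strand by a saddle. The result is the positive crossing. By (F5), the induced map
is $\pm\iota$, since a birth followed by a merging saddle is an identity foam. In
the same way, $\pm\pi$ is induced by a saddle followed by the removal of a negative
curl. The horizontal strand moves entirely in front of or behind these cobordisms,
so Theorem~\ref{thm:ETW} gives
\begin{equation}\label{eq:band}
r_+F(\iota)\simeq G(\iota),\qquad G(\pi)\,r_-\simeq F(\pi).
\end{equation}

Since $\iota u\simeq0$, it follows that $G(\iota)F(u)\simeq r_+F(\iota u)\simeq0$.
The maps $G(B)\to Q\to G(C_+)$ form part of an exact triangle. Hence $F(u)$ lifts
to a chain map $\varphi\colon F(B)\to G(B)$ of $q$-degree 0:
\begin{equation}\label{eq:unzip}
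G(u)\,\varphi\simeq F(u).
\end{equation}
The composite $\varphi F(z)\colon G(\one)\to G(B)$ has $q$-degree 1, so by (F2) it is
homotopic to $m\,G(z)$ for some $m\in\Z$. Composing with $G(u)$ and using (F1) and
(F4), we find
\[
m\,G(\delta)\simeq G(u)\,\varphi\,F(z)\simeq F(\delta)\simeq G(\delta).
\]
As $\delta$ has infinite order, $m=1$. Thus
\begin{equation}\label{eq:zip}
\varphi\,F(z)\simeq G(z).
\end{equation}

The homotopy commutative squares \eqref{eq:unzip} and \eqref{eq:zip} induce maps of
cones $t_+$ and $t_-$ of the stated form, with the homotopies as off-diagonal
entries. It remains to compare them with $r_\pm$. The complexes $F(C_\pm)$ belong to
braids and the $r_\pm$ are homotopy equivalences. By (F6) and (F2), the homotopy
classes of degree zero maps $F(C_\pm)\to G(C_\pm)$ therefore form an infinite cyclic
group generated by $r_\pm$. Write $t_\pm\simeq n_\pm r_\pm$. By their form, the
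$t_\pm$ also satisfy \eqref{eq:band}, so
\[
(n_+-1)\,\iota\simeq0,\qquad (n_--1)\,\pi\simeq0 .
\]
The null-homotopies here are foams $\one\to B$ and $B\to\one$ of degree $-1$, which
vanish by (F2). Hence $n_\pm=1$.
\end{proof}

\subsection{Splitting over the cube}\label{sec:split}
For each step of kind (b) we choose $\varphi$ and $t_\pm$ once and for all. We
represent the step by $t_+$, $t_-$, or $\id_Q$, according to the filling of its
site. From now on, $\sw_{T(\eps)}$ denotes the resulting composite chain map.

\begin{lem}\label{lem:split}
There are endomorphisms $s_S$ of $V(W_S)$, one for each set $S$ of sites, such that
for every filling $\eps$ we have
\[
\sw_{T(\eps)}=\bigoplus_{S\subset\operatorname{supp}\eps}s_S .
\]
Moreover, for every $v\in S$,
\begin{equation}\label{eq:commute}
u_v\,s_S=s_{S\setminus\{v\}}\,u_v,\qquad s_S\,z_v=z_v\,s_{S\setminus\{v\}}.
\end{equation}
\end{lem}

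\begin{proof}
With respect to \eqref{eq:cube}, the map of each step is a diagonal map plus a map
that raises the internal degree. Indeed, steps of kind (a) are diagonal, and the
off-diagonal entries of $t_\pm$ raise the internal degree by one.

The diagonal entry $\CC{D_i(S)}\to\CC{D_{i+1}(S)}$ does not depend on $\eps$. This is
clear for kind (a). For a step of kind (b) at the site $v$, the entry is $\varphi$ if
$v\in S$ and $\id_Q$ otherwise, glued to identities. No Koszul signs intervene:
those incurred by moving the tensor factor of $v$ next to the two external
crossings involved, and back again, cancel on entries that preserve the internal
degree. Let $s_S$ be the composite of these diagonal entries.

Then $\sw_{T(\eps)}-\bigoplus_Ss_S$ is a sum of maps that strictly raise the internal
degree, and it preserves the homological degree. But the first and last frames have
no external crossings, so there the two degrees coincide. The difference is
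therefore zero.

Finally, $\sw_{T(\eps)}$ commutes with the differential. Taking $\eps$ positive at
every site gives the first equation in \eqref{eq:commute}, and taking $\eps$ negative
at every site gives the second.
\end{proof}

\subsection{Proof of the sweep-around property}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:strict} and~\ref{thm:main}]
By Lemma~\ref{lem:split}, it is enough to show that $e=s_S-\id$ vanishes for every
$S$. Since $V(W_S)$ is free, we may extend scalars to $K$. We use induction on $|S|$;
the argument below includes the case $S=\emptyset$. The induction hypothesis and
\eqref{eq:commute} give
\begin{equation}\label{eq:e}
u_v\,e=0,\qquad e\,z_v=0\qquad\text{for all }v\in S.
\end{equation}

Let $\delta_v$ be the operator $\delta$ at the site $v$. It commutes with all dots,
zips, and unzips, and for $v\in S$ it is invertible on $V(W_S)\otimes_RK$ by (F3). On
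this space, define
\[
p=\prod_{v\in S}\bigl(\id-\delta_v^{-1}z_vu_v\bigr).
\]
The factors commute, since they come from disjoint sites. From $u_vz_v=\delta_v$ we
obtain
\begin{equation}\label{eq:p}
u_v\,p=0,\qquad p\,z_v=0\qquad\text{for all }v\in S,
\end{equation}
and from \eqref{eq:e} we obtain $pe=e=ep$.

Now choose a filling $\eps$ with support $S$ for which $T(\eps)$ is trivial. For
instance, smooth the sites outside $S$ and choose the remaining crossings so that
the diagram is descending. In the complex of the closure of $T(\eps)$, every
component of the differential leaving the summand $W_S$ is of the form $\pm u_v$,
and every component entering it is of the form $\pm z_v$. So \eqref{eq:p} says that
the image of $p$ consists of cycles, and that $p$ annihilates the $W_S$-component of
any boundary.

For any $y\in V(W_S)\otimes_RK$, the element $py$ is thus a cycle. By
Lemma~\ref{lem:trivial}, which persists over $K$ by flatness, the element
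$\sw_{T(\eps)}(py)-py=epy$ is a boundary. Hence $pepy=0$, and $e=pep=0$.
\end{proof}

\begin{remark}\label{rem:one}
For $N=1$ the web $B$ is zero. Then \eqref{eq:band} says that $r_\pm\simeq\id_Q$, so
Proposition~\ref{prop:R3} holds with $\varphi=0$, and the rest of the proof goes
through with only $S=\emptyset$ contributing.
\end{remark}

\begin{remark}
It is also shown in \cite{MWW} that, for partial braid closures and suitable
representatives, the front and back passes are equal as chain maps. With our
representatives this holds for every diagram $T$ drawn as above. Let $a$ and $b$ be
the chain maps of the front and back passes from the right closure to the left
closure, and let $b'$ be that of the reversed back pass. Theorem~\ref{thm:strict}
says that $b'a=\id$. The same proof gives $b'b=\id$, since the analog of
Lemma~\ref{lem:trivial} is immediate for an isotopy followed by its reverse. The two
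closures have free complexes of the same finite rank, so $b'$ is invertible and
$a=b$.
\end{remark}

\end{document}
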